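\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\cv}{\nabla}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\dv}{\operatorname{div}_{\check g}}
\DeclareMathOperator{\Rc}{Rc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Warped product shrinkers over a surface]{A short classification of four-dimensional warped product shrinkers over a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Isenberg, Knopf, Ma, and \v Se\v sum that a complete noncompact gradient shrinking Ricci soliton on
$\mc B^2\times\mb S^2$, warped over the surface $\mc B^2$, is the cylinder $\mb R^2\times\mb S^2$.
The proof consists of integrating one divergence identity over the base. No bound or sign condition on the curvature is assumed.
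\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The goal of this note is to give a simple proof of the classification theorem in~\cite{IKMS}, which concerns shrinking Ricci solitons
that are warped products of a surface and a two-sphere.

Such solitons matter for the following reason. Blow-ups of Type-I singularities of Ricci flow are gradient shrinking solitons~\cite{EMT}.
If the flow is a warped product over a surface and a spherical fiber collapses, one expects the limit to be a warped product too.
Identifying the singularity then becomes a rigidity problem for the warping function.

\subsection{Summary of the main result}

By a \emph{shrinker} we mean a connected complete Riemannian manifold $(\mc M,g)$ with a smooth function $f$ such that, after scaling $g$,
\begin{equation}\label{soliton}
\Rc+\cv^2f=\tfrac12 g.
\end{equation}
This complete gradient setting is the one used in~\cite[Section~3]{IKMS}.
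(A complete shrinking soliton of bounded curvature always admits such an $f$, by~\cite{Naber}.)

\begin{theorem}[{\cite[Theorem~1]{IKMS}}]\label{main}
Let $(\mc B^2\times\mb S^2,g)$ be a noncompact shrinker, where $g=\check g+v^2g_{\mb S^2}$ and $v:\mc B^2\to(0,\infty)$.
Then $v^2\equiv2$ and $(\mc B^2,\check g)$ is the Euclidean plane. That is, $g$ is the standard cylindrical metric on $\mb R^2\times\mb S^2$.
\end{theorem}

Here is the idea. Let $w=\log v$, and let $E$ be the trace-free Hessian of $f$ on the base. We write down a vector field $Y$ on $\mc B^2$ such that
\[
e^{f}\dv\big(e^{-f}Y\big)=2|E|^2-4E(\cv f,\cv w)+2|\cv f|^2|\cv w|^2 .
\]
The right side is positive definite in $E$ and $|\cv f||\cv w|$, so integration makes both vanish.
The key choice is the measure. We use $e^{-f}\mr dA$ on the base, and not the measure $v^2e^{-f}\mr dA$ inherited from the soliton.

The argument in~\cite{IKMS} has more steps. It evolves the curvature operator in an Uhlenbeck frame and determines the sign of the base curvature
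by a maximum principle. It then makes an integral estimate for a ratio of curvatures, and concludes with Tashiro's theorem and the classification
of shrinkers with nonnegative isotropic curvature. We need none of these steps, and we use no result of~\cite{IKMS}.

There are several related results. Kotschwar~\cite{Kot} classified rotationally symmetric shrinkers, which covers one-dimensional bases.
Borges~\cite{Borges} showed, in any dimension, that $v$ is constant if it nowhere exceeds the radius of the cylinder.
The closest precedent for our method is the preprint of Carson~\cite{Carson}. Assuming bounded curvature, it states that $v$ is constant
over bases of dimension at most two, by way of a Pohozaev identity modeled on that of Giga and Kohn~\cite{GK}.
That identity is built from the energy of $w$ and the measure $e^{-f}\mr dV$, and it differs from ours.
Remark~\ref{earlier} records a sign difficulty in each of~\cite{Carson} and~\cite{IKMS}.

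Pairing the divergence of a trace-free tensor with a gradient is a classical device of Obata~\cite{Obata}, and the trace-free Hessian of a potential
is central to Hamilton's work on surfaces~\cite{Ham88}. Deng and Wang~\cite{DW} recently used a weighted integral identity for $f'$ to prove
rigidity of compact shrinkers of cohomogeneity one.

\subsection{Outline of the paper}

In Section~\ref{setting}, we list the general facts we need and write the soliton equation on the base.
In Section~\ref{classification}, we derive the identity, check that the base has finite weighted area, and prove Theorem~\ref{main}.
We do not revisit the results of~\cite{IKMS} on the formation of singularities.

\section{The solitons we study}\label{setting}

Let $\mc M=\mc B^2\times\mb S^n$ be a noncompact shrinker with metric $g=\check g+v^2\hat g$, where $\hat g$ is the unit round metric.
Theorem~\ref{main} is the case $n=2$. We keep $n$ general until Section~\ref{area section}, since this costs nothing.

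\subsection{Notation}

Checked operators belong to $\check g$, and unchecked ones to $g$. The Gauss curvature and area measure of $\check g$ are $K$ and $\mr dA$.
The volume measure of $g$ is $\mr dV=v^n\,\mr dA\,\mr dV_{\hat g}$. We set $w=\log v$.

The group $\mr{SO}(n+1)$ acts on $\mc M$ by isometries, so the average of $f$ over this action also solves~\eqref{soliton}.
We therefore assume that $f$ is a function on $\mc B^2$.

\subsection{Standard facts}

On any shrinker, $R+|\cv f|^2-f$ is constant~\cite{Ham95}. We add a constant to $f$ so that
\begin{equation}\label{normalization}
R+|\cv f|^2=f.
\end{equation}
We use three further facts, which hold on every noncompact shrinker.
\begin{enumerate}
\item[(a)] The scalar curvature satisfies $R\geq0$ \cite{Chen,Zhang}. Hence $|\cv f|^2\leq f$ and $R\leq f$.
\item[(b)] The function $f$ is proper, and $\int_{\mc M}e^{-f}\,\mr dV<\infty$ \cite{CZ}.
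\item[(c)] One has $\int_{\mc M}|\Rc|^2e^{-f}\,\mr dV<\infty$ \cite{MS}.
\end{enumerate}

\subsection{The equations on the base}

For any function $\zeta$ on $\mc B^2$, the usual warped product formulas (see~\cite[Section~9.J]{Besse}) read
\begin{align}
\cv^2\zeta&=\check\cv^2\zeta+\lp\cv\zeta,\cv w\rp\,v^2\hat g,\qquad
\Delta\zeta=\check\Delta\zeta+n\lp\cv\zeta,\cv w\rp,\label{Hessian}\\
\Rc&=K\check g-n\big(\check\cv^2w+\mr dw\otimes\mr dw\big)+\big((n-1)v^{-2}-\Delta w\big)\,v^2\hat g.\label{Ricci}
\end{align}
We abbreviate $u:=\lp\cv f,\cv w\rp$. Then~\eqref{soliton} gives three scalar equations:
\begin{align}
2K+\check\Delta f-n\check\Delta w-1&=n|\cv w|^2,\label{base}\\
\Delta w-\lp\cv f,\cv w\rp&=(n-1)v^{-2}-\tfrac12,\label{fiber}\\
\check\Delta f+nu&=|\cv f|^2-f+\tfrac{n+2}2.\label{potential}
\end{align}
The first is the trace of~\eqref{soliton} over the base, and the second is its fiber component.
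The third is its full trace, $R+\Delta f=\frac{n+2}2$, combined with~\eqref{normalization}.

\section{Classifying the shrinkers}\label{classification}

\subsection{A divergence identity}

On $\mc B^2$, define
\[
E:=\check\cv^2f-\tfrac12(\check\Delta f)\,\check g,\qquad
Y:=2E(\cv f)+n\big(u\,\cv f-|\cv f|^2\,\cv w\big),
\]
where $E(\cv f)$ is the vector dual to $E(\cv f,\cdot)$. The second summand of $Y$ is orthogonal to $\cv f$, so
\begin{equation}\label{flux}
\lp Y,\cv f\rp=2E(\cv f,\cv f).
\end{equation}

\begin{lemma}\label{identity}
One has
\[
e^{f}\dv\big(e^{-f}Y\big)=2|E|^2-2nE(\cv f,\cv w)+n|\cv f|^2|\cv w|^2 .
\]
\end{lemma}

\begin{proof}
On a surface, the Ricci identity says that $\dv\check\cv^2f=\mr d\check\Delta f+K\,\mr df$. Thus
\begin{equation}\label{div E}
\dv E=\tfrac12\,\mr d\check\Delta f+K\,\mr df .
\end{equation}
The two parts of $Y$ therefore have divergences
\begin{align*}
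\dv\big(2E(\cv f)\big)&=2|E|^2+\lp\cv\check\Delta f,\cv f\rp+2K|\cv f|^2,\\
\dv\big(u\,\cv f-|\cv f|^2\,\cv w\big)
 &=\lp\cv u,\cv f\rp+u\,\check\Delta f-2\check\cv^2f(\cv f,\cv w)-|\cv f|^2\check\Delta w\\
 &=\lp\cv u,\cv f\rp-2E(\cv f,\cv w)-|\cv f|^2\check\Delta w .
\end{align*}
Differentiating~\eqref{potential} in the direction $\cv f$ gives
\[
\lp\cv(\check\Delta f+nu),\cv f\rp=2\check\cv^2f(\cv f,\cv f)-|\cv f|^2=2E(\cv f,\cv f)+(\check\Delta f-1)|\cv f|^2 .
\]
Combining these formulas with~\eqref{flux}, we get
\[
\dv Y-\lp Y,\cv f\rp=2|E|^2-2nE(\cv f,\cv w)+\big(2K+\check\Delta f-n\check\Delta w-1\big)|\cv f|^2 .
\]
By~\eqref{base}, the expression in parentheses equals $n|\cv w|^2$.
\end{proof}

\subsection{The weighted area of the base}\label{area section}

From now on, $n=2$. Fix a smooth function $\theta:\mb R\to[0,1]$ with $\theta=1$ on $(-\infty,1]$, $\theta=0$ on $[2,\infty)$, and $|\theta'|\leq2$.
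For $r\geq1$, put
\[
\eta:=\theta(f/r),\qquad \eta':=r^{-1}\theta'(f/r),
\]
so that $\cv\eta=\eta'\,\cv f$. By~(b), $\eta$ has compact support. The function $\eta'$ vanishes outside $\{r\leq f\leq 2r\}$, and by~(a),
\begin{equation}\label{cutoff}
|\eta'|\leq2,\qquad |\eta'|\,|\cv f|^2\leq4 .
\end{equation}

\begin{lemma}\label{area}
One has $\int_{\mc B}e^{-f}\,\mr dA<\infty$.
\end{lemma}

\begin{proof}
Multiply~\eqref{fiber} by $\eta e^{-f}$ and integrate by parts on $\mc M$. This yields
\[
4\pi\int_{\mc B}\eta\,e^{-f}\,\mr dA=\int_{\mc M}\eta\,v^{-2}e^{-f}\,\mr dV=\int_{\mc M}\big(\tfrac12\eta-\eta'u\big)e^{-f}\,\mr dV .
\]
If $\xi$ is a unit vector tangent to the fiber, then $u=\cv^2f(\xi,\xi)=\frac12-\Rc(\xi,\xi)$ by~\eqref{Hessian} and~\eqref{soliton}.
So $|u|\leq\frac12+|\Rc|$. By~(b), (c), and~\eqref{cutoff}, the last integral is bounded independently of $r$. Now let $r\to\infty$.
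\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $E$ is trace-free, its eigenvalues are $\pm|E|/\sqrt2$. Hence
\[
4|E(\cv f,\cv w)|\leq2\sqrt2\,|E|\,|\cv f|\,|\cv w|\leq\tfrac32\big(|E|^2+|\cv f|^2|\cv w|^2\big),
\]
and Lemma~\ref{identity} implies
\begin{equation}\label{coercive}
\tfrac12\big(|E|^2+|\cv f|^2|\cv w|^2\big)e^{-f}\leq\dv\big(e^{-f}Y\big).
\end{equation}
Multiply by $\eta^2$ and integrate by parts on $\mc B^2$. Using~\eqref{flux} and~\eqref{cutoff}, we obtain
\begin{align*}
\frac12\int_{\mc B}\eta^2\big(|E|^2+|\cv f|^2|\cv w|^2\big)e^{-f}\,\mr dA
&\leq-4\int_{\mc B}\eta\,\eta'\,E(\cv f,\cv f)\,e^{-f}\,\mr dA\\
&\leq12\int_{\{f\geq r\}}\eta\,|E|\,e^{-f}\,\mr dA\\
&\leq\frac14\int_{\mc B}\eta^2|E|^2e^{-f}\,\mr dA+144\int_{\{f\geq r\}}e^{-f}\,\mr dA .
\end{align*}
Absorb the first term on the right and let $r\to\infty$. The second term tends to zero by Lemma~\ref{area}, so
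\[
E\equiv0\qquad\mbox{and}\qquad|\cv f|\,|\cv w|\equiv0 .
\]

Because $E=0$, the vector field $\cv f$ is conformal on $\mc B^2$, hence holomorphic in local isothermal coordinates.
It does not vanish identically, since $f$ is proper and $\mc B^2$ is noncompact. So its zeros are isolated, and $\cv w\equiv0$.
Equation~\eqref{fiber} then gives $v^2\equiv2$.

It remains to identify the base, which is a standard step. We now have $\check\Delta f=1-2K$ by~\eqref{base}.
So~\eqref{div E} becomes $\mr dK=K\,\mr df$, which means that $K=ce^f$ for a constant $c$. By~(a),
\[
0\leq R=2ce^f+1\leq f .
\]
As $f$ is unbounded above, $c=0$. Thus $\check g$ is complete and flat, and $\check\cv^2f=\frac12\check g$.
The lift of $f$ to the universal cover $\mb R^2$ has the form $\frac14|x-x_0|^2+\mr{const}$.
Every deck transformation preserves this function, so it fixes $x_0$ and is the identity. Therefore $(\mc B^2,\check g)$ is the Euclidean plane.
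\end{proof}

We close with two remarks, neither of which is needed for the proof.

\begin{remark}
The same proof shows that a noncompact shrinker $(\mc B^2\times\mb S^3,\check g+v^2\hat g)$ with $\inf v>0$ is the cylinder $\mb R^2\times\mb S^3$.
In this case, Lemma~\ref{area} is immediate from~{\rm(b)}. Inequality~\eqref{coercive} holds with $\frac14$ in place of $\frac12$, because
$2a^2-3\sqrt2\,ab+3b^2\geq\frac14(a^2+b^2)$. In the last step, one has $v^2\equiv4$ and $R=2K+\frac32$.
For $n\geq4$, the form $2a^2-\sqrt2\,n\,ab+nb^2$ is not positive definite, and we make no claim.
\end{remark}

\begin{remark}\label{earlier}
There is one step in each of the two earlier arguments that we could not confirm.
The proof of~\cite[Lemma~6]{IKMS} replaces $\check\Delta f-2u$ by $\Delta f$, whereas $\Delta f=\check\Delta f+2u$ by~\eqref{Hessian}.
The two agree only where $u=0$, which is one of the conclusions of that lemma.
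In~\cite[Section~2.2]{Carson}, the term $\check\cv^2w$ enters the Ricci tensor with the sign opposite to that in~\eqref{Ricci}.
Changing the sign adds a multiple of $\int_{\mc M}|\cv w|^2(\Delta w-u)\,e^{-f}\,\mr dV$ to the identity there, and this term has no evident sign.
The proof above is independent of both steps.
\end{remark}

\end{document}
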